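\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{fullpage}

\begin{document}

\title{Modal and Polarization Qubits in a Single Ti:LiNbO$_3$ Waveguide: A CNOT Gate with Exponentially Small Error and Its Radiation Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A photon in a two-mode lithium niobate waveguide carries two qubits, its polarization and its mode number. Gates for these qubits are usually designed by coupled-mode theory, which omits radiation. We present a deterministic CNOT gate that occupies one straight waveguide section, and we bound its error for the full paraxial wave equation, with radiation, crosstalk, and phase errors all included. The index profile is given by an explicit formula and has bounded contrast. The error probability is at most a constant times $\exp(-\Delta\beta\,\ell/2)$, where $\ell$ is the length of the gate and $\Delta\beta$ is the distance of the odd TM mode from cutoff; the patterned region widens in proportion to $\ell$. The same formula yields any polarization-controlled unitary operation on any number of modes. Three such sections and two polarization converters yield any two-qubit gate. We also determine the best that a CNOT gate of fixed width can do. The least error probability over all index profiles is $\exp\{-[\pi/2+o(1)]\,\Delta\beta\,\ell\}$. The constant $\pi/2$ is sharp, although the profiles by which we attain it have unbounded contrast. All results are analytical.
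\end{abstract}

\section{Introduction}

Saleh, Di Giuseppe, Saleh, and Teich \cite{Saleh10} proposed a set of Ti:LiNbO$_3$ circuits for qubits encoded in the even and odd modes of a two-mode waveguide. Their principal device is a deterministic controlled-NOT (CNOT) gate in which the polarization of a photon controls its mode number, an integrated counterpart of an earlier bulk-optics gate \cite{Fiorentino04}. It separates the modes, exchanges them in an electro-optic directional coupler, and recombines them, with a third path added to equalize the phases. The design rests on $2\times2$ coupled-mode matrices. The simulated power transfer is incomplete, and no bound is given for the error of the assembled gate.

Mode-encoded quantum circuits \cite{Feng16,Feng22} and single-photon two-qubit gates \cite{Cheng23} have since been demonstrated in silicon. It has also been shown how a patterned refractive index can effect any unitary transformation within one multimode waveguide \cite{Larocque21,Onodera24}, and lithium niobate slabs with a programmable two-dimensional index now exist \cite{Onodera24,Zhao26}. The analytical theory of these transformations again retains only the guided modes, as does that of short mode-evolution couplers \cite{Tseng26}. Radiation is assessed numerically.

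Exactly solvable profiles offer a way of treating radiation analytically. Soliton junctions \cite{Miller96,Sukhorukov03} do not radiate, but they connect diverging single-mode waveguides and are of infinite extent. Supersymmetric (Darboux) transformations have been used to construct solvable index landscapes \cite{Contreras19}, as well as adiabatic mode filters and sorters \cite{Queralto18,Walasik19}. As for limits on performance, mode converters of a given size can be bounded numerically by semidefinite programming \cite{Angeris22}. Control theory shows that certain Schr\"odinger equations can be steered approximately in arbitrarily short times, by means of potentials that extend over all space \cite{Beauchard24}.

We know of no earlier design for a general modal gate whose total error, radiation included, is proved to fall exponentially with its length. Nor do we know of a determination of the best possible rate. This paper supplies both, within the paraxial model. We obtain: 1) an explicit profile of bounded contrast that effects any modal gate with exponentially small error; 2) a lower bound on the radiation of every mode converter of finite size; and 3) a proof that, at fixed width, the exponent in this bound is attained.

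Section~2 describes the waveguides, and Sec.~3 defines the gate error. Section~4 presents the exact solutions from which the mode rotator of Sec.~5 is built. The radiation limit is derived in Sec.~6 and is shown to be attainable in Sec.~7. The CNOT gate and the general two-qubit gate are treated in Sec.~8, and Sec.~9 concludes.

\section{Patterned Ti:LiNbO$_3$ waveguides}

We consider a $z$-cut, $y$-propagating crystal and eliminate the depth coordinate by the effective-index method \cite{Hocker77}. A given polarization then has a background wavenumber $k$ and sees an index increment $\delta n$. Let the lateral distance be $wx$ and the axial distance be $2kw^2y$, where $w$ is a length scale. The field envelope obeys the paraxial equation
\begin{equation}\label{eq:par}
i\psi_y=-\psi_{xx}+V(x,y)\,\psi,\qquad V=-2kk_0w^2\,\delta n,
\end{equation}
where $k_0$ is the free-space wavenumber and subscripts $x$ and $y$ denote derivatives. Equation~(\ref{eq:par}) is our model, and we solve it without a coupled-mode or adiabatic approximation.

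The TE and TM increments can be set separately. With the material constants quoted in \cite{Saleh10}, titanium changes $n_o$ and $n_e$ in the ratio $0.47/0.625\approx0.75$. A field along the optic axis changes them in the ratio $n_o^3r_{13}/n_e^3r_{33}\approx0.37$. Since these ratios differ, a titanium pattern and a field pattern together span all pairs of TE and TM profiles. We assume that both patterns can be prescribed freely on a uniform planar background.

The input and output waveguides have a real, bounded profile $V_0(x)$, with $\int(1+|x|)|V_0|\,dx<\infty$. The operator $H_0=-\partial_x^2+V_0$ is taken to have $N\ge2$ guided modes $u_1,\dots,u_N$, real and orthonormal, with eigenvalues $0>E_1>\dots>E_N$. The radiation modes have $E\ge0$. We choose $w$ so that $E_1=-1$. A physical length $\ell$ then corresponds to the normalized length
\begin{equation}\label{eq:L}
L=\Delta\beta\,\ell ,
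\end{equation}
where $\Delta\beta=1/2kw^2$ is the amount by which the propagation constant of the most weakly guided mode exceeds that of the background.

\section{Modal qubits and gate error}

We collect the modes in a row vector $u=(u_1,\dots,u_N)$, so that a guided photon has the field $uv$, with $v$ a unit vector in $\mathbb C^N$. The uniform waveguide multiplies $v$ by $\Lambda(y)=\mathrm{diag}(e^{-iE_my})$. A modal qubit corresponds to $N=2$. In a symmetric waveguide $u_1$ is then the odd mode and $u_2$ is the even mode.

A \emph{device} of length $L$ and half-width $R$ is a real, bounded profile $V$, piecewise continuous in $y$, that equals $V_0$ for $|x|>R$. Let $S$ be its propagator. Its \emph{error} with respect to a unitary $N\times N$ matrix $U$ is
\begin{equation}\label{eq:err}
\varepsilon=\max_{|v|=1}\|S\,uv-uUv\| ,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm in $x$. This quantity includes crosstalk, phase errors, and radiation. The \emph{error probability}, which is the largest probability that the photon fails to emerge in the intended state, is at most $\varepsilon^2$. The errors of cascaded devices at most add.

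We shall use the following consequence of the unitarity of $S$. If a trial field $\Xi$ satisfies Eq.~(\ref{eq:par}) apart from a residual, then
\begin{equation}\label{eq:duh}
\|S\,\Xi_{\rm in}-\Xi_{\rm out}\|\le\int\|i\Xi_y+\Xi_{xx}-V\Xi\|\,dy .
\end{equation}
The same reasoning shows that a fabrication error $\delta V$ increases $\varepsilon$ by at most $\int\sup_x|\delta V|\,dy$. In what follows, $|\cdot|$ denotes the Euclidean or operator norm, and $C$ and $c$ denote positive constants, independent of $L$, whose values may change from line to line.

\section{Exactly solvable mode coupling}

Our design uses the binary Darboux transformation \cite{Matveev91}, which we verify here in the form required. Let $\varphi=(\varphi_1,\dots,\varphi_N)$ be a row of \emph{seeds}, i.e., solutions of the free equation $i\varphi_y+\varphi_{xx}=0$. They need not be bounded. Define
\begin{equation}\label{eq:dar}
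M=I+\int_{x_0}^{x}\varphi^\dagger\varphi\,dx',\qquad
\psi=\varphi M^{-1},\qquad
V=-2\,\partial_x^2\log\det M=-2\,\partial_x(\varphi M^{-1}\varphi^\dagger).
\end{equation}
For $x\ge x_0$ we have $M\ge I$, so that $V$ is real and smooth.

The free equation gives $M_y=J-J_0$, where $J=i(\varphi^\dagger\varphi_x-\varphi_x^\dagger\varphi)$ and $J_0$ is the value of $J$ at $x_0$. Hence $iM_y+M_{xx}=2\varphi_x^\dagger\varphi-iJ_0$. Applying $i\partial_y+\partial_x^2$ to $\psi M=\varphi$ now yields
\[
(i\psi_y+\psi_{xx})M=-2(\psi\varphi^\dagger)_x\,\varphi+i\psi J_0 .
\]
We therefore have the two identities
\begin{equation}\label{eq:id}
i\psi_y+\psi_{xx}-V\psi=i\psi J_0M^{-1},\qquad \psi^\dagger\psi=-\partial_xM^{-1}.
\end{equation}
When $J_0=0$, the $N$ components of $\psi$ solve Eq.~(\ref{eq:par}) exactly, in one and the same profile.

As an example, take $x_0=-\infty$ and $\varphi=e(x)\Lambda(y)$, where $E_m=-m^2$ and
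\begin{equation}\label{eq:seed0}
e(x)=(A_1e^{x},\dots,A_Ne^{Nx}),\qquad A_m^2=2m\prod_{n\ne m}\left|\frac{m+n}{m-n}\right| .
\end{equation}
This gives the familiar graded-index waveguide \cite{Kay56}
\begin{equation}\label{eq:sech}
V_0=-N(N+1)\,\mathrm{sech}^2x,\qquad u=eM_0^{-1},\qquad
(M_0)_{mn}=\delta_{mn}+\frac{A_mA_n\,e^{(m+n)x}}{m+n}.
\end{equation}
For $N=2$, for instance, $A_1^2=6$, $A_2^2=12$, and $\det M_0=(1+e^{2x})^3$. Let $D(x)=\mathrm{diag}[\max(1,e^{mx})]$. Because the matrix $1/(m+n)$ is positive definite,
\begin{equation}\label{eq:M0}
cD^2\le M_0\le CD^2,\qquad |uD|\le C\min(1,e^x).
\end{equation}

If $\varphi$ is replaced by $\varphi U$, with $U$ a constant unitary matrix, then $V$ is unchanged and $\psi$ becomes $\psi U$. A seed that passes from $e$ at the input to $eU$ at the output will thus produce the gate $U$.

\section{Mode rotator with exponentially small error}

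We take the waveguide of Eq.~(\ref{eq:sech}) and any unitary matrix $U$. The device occupies $|y|\le\tau$ and $|x|\le R$, with $\tau=L/2$ and $R=L/3$. The seeds are switched by means of the functions
\begin{equation}\label{eq:eta}
\eta_m=\tfrac12\,\mathrm{erfc}(-z_m),\qquad z_m=\frac{2my-ix}{2\sqrt{\tau-iy}} .
\end{equation}
Differentiation shows that $(i\partial_y+\partial_x^2+2m\partial_x)\eta_m=0$, so that $e^{mx+im^2y}\eta_m$ solves the free equation. It is Moshinsky's shutter solution \cite{Moshinsky52} with complex parameters. With $\Theta=\mathrm{diag}(\eta_m)$, we choose
\begin{equation}\label{eq:seed}
\varphi=e(x)\big[(I-\Theta)\,\Lambda(y+\tau)+\Theta\,\Lambda(y-\tau)\,U\big].
\end{equation}
The profile inside the device is given by Eq.~(\ref{eq:dar}), with $x_0=-R$.

\emph{There are constants $C$ and $L_0$, depending only on $N$, such that for every $U$ and every $L\ge L_0$ this device satisfies}
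\begin{equation}\label{eq:main1}
|V|\le C\qquad\text{and}\qquad\varepsilon\le C\,e^{-L/4}.
\end{equation}
To show this, we examine in turn: 1) the size of the seeds; 2) the index contrast; 3) the field at the two end faces; and 4) the field at the lateral edges.

\paragraph{Size of the seeds.}
Let $\gamma_m=|\exp(mx-z_m^2)|$. From Eq.~(\ref{eq:eta}),
\begin{equation}\label{eq:gam}
\log\gamma_m=(1-p)\Big(\frac{x^2}{4\tau}+mx\Big)-p\,m^2\tau,\qquad p=\frac{y^2}{\tau^2+y^2}\in[0,\tfrac12].
\end{equation}
The real part of $z_m$ is a positive multiple of $2my+x\tan\sigma$, where $\sigma=\frac12\arctan(y/\tau)$. Since $|\tan\sigma|\le|y|/2\tau$, it has the sign of $y$ throughout the device. Moreover, $|\mathrm{erfc}\,z|\le|e^{-z^2}|$ for $\mathrm{Re}\,z\ge0$. It follows that
\begin{equation}\label{eq:etab}
e^{mx}|\eta_m|\le\frac{\gamma_m}{2}\ \ (y\le0),\qquad
e^{mx}|1-\eta_m|\le\frac{\gamma_m}{2}\ \ (y\ge0),\qquad
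e^{mx}|\partial_x\eta_m|=\frac{\gamma_m}{2\sqrt{\pi|\tau-iy|}} .
\end{equation}
For $|x|\le R$ we have $x^2/4\tau\le|x|/6$. Equation~(\ref{eq:gam}) then gives $\gamma_m\le e^{5x/6}$ for $x\le0$, so that
\begin{equation}\label{eq:left}
|\varphi|+|\varphi_x|\le Ce^{5x/6}\qquad(-R\le x\le0).
\end{equation}
At the end faces $p=\frac12$, and the same equation gives
\begin{equation}\label{eq:face}
\gamma_m\le e^{-\tau/2}\,e^{-5|x|/12}\max(1,e^x)\qquad(y=\pm\tau,\ |x|\le R).
\end{equation}
For $x>0$ we have used $(m-1)x\le(m^2-1)\tau$.

\paragraph{Index contrast.}
Fix $y$ and a vector $v$. The function $f=\varphi v$ is the sum of the terms
\[
f_m=A_me^{mx}\big[(1-\eta_m)\alpha_m+\eta_m\tilde\alpha_m\big],\qquad
\alpha=\Lambda(y+\tau)v,\quad\tilde\alpha=\Lambda(y-\tau)Uv .
\]
With $g_m=A_me^{mx}(\tilde\alpha_m-\alpha_m)\,\partial_x\eta_m$, these satisfy
\begin{equation}\label{eq:ode}
\partial_xf_m=mf_m+g_m,\qquad \partial_xg_m=\kappa_mg_m,\qquad\kappa_m=\frac{m+x/2\tau}{1-iy/\tau}.
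\end{equation}
We claim that, for $0\le x\le R$ and $\tau$ large,
\begin{equation}\label{eq:obs}
\sum_m\big(|f_m(x)|+|g_m(x)|\big)\le C\,\|f\|_{L^2(x-1,x)}\le C\,(v^\dagger Mv)^{1/2}.
\end{equation}
The second inequality follows from the definition of $M$. For the first, note that on $(x-1,x)$ the coefficient $\kappa_m$ differs by $O(1/\tau)$ from a constant $\bar\kappa_m=(m+s)/(1-it)$, with $0\le s\le\frac13$ and $|t|\le1$.

Suppose first that $\kappa_m$ is replaced by $\bar\kappa_m$. Then $f_m$ is a combination of $e^{mx}$ and $e^{\bar\kappa_mx}$, the latter being replaced by $xe^{mx}$ if $\bar\kappa_m=m$. The $\bar\kappa_m$ are distinct, and $\bar\kappa_m$ never equals an integer other than $m$. Hence $f$ vanishes on the interval only if all $f_m$ and $g_m$ vanish. The squared norm of $f$ is therefore a positive-definite quadratic form in the $2N$ numbers $f_m(x)$ and $g_m(x)$. This form depends continuously on the coefficients in Eq.~(\ref{eq:ode}), and $(s,t)$ ranges over a compact set. It is thus uniformly positive definite, and it remains so under the $O(1/\tau)$ change. This proves Eq.~(\ref{eq:obs}).

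Since $\varphi_xv=\sum_m(mf_m+g_m)$, Eq.~(\ref{eq:obs}) shows that
\begin{equation}\label{eq:bd}
|\varphi M^{-1/2}|+|\varphi_xM^{-1/2}|\le C
\end{equation}
for $x\ge0$. For $x\le0$ the same bound follows from Eq.~(\ref{eq:left}) and $M\ge I$. The profile is
\[
V=2(\varphi M^{-1}\varphi^\dagger)^2-4\,\mathrm{Re}(\varphi_xM^{-1}\varphi^\dagger),
\]
so that $|V|\le C$, as asserted.

We also need a lower bound on $M$. For $y\le0$, Eq.~(\ref{eq:etab}) gives $A_me^{mx}|\alpha_m|\le|f_m|+C\sqrt\tau\,|g_m|$. For $y\ge0$ the same holds with $\tilde\alpha_m$ in place of $\alpha_m$. Because $|\alpha|=|\tilde\alpha|=|v|$, Eq.~(\ref{eq:obs}) implies $|M^{-1/2}|\le C\sqrt\tau\,e^{-x}$ for $x\ge0$. Now $\psi_x=\varphi_xM^{-1}-(\varphi M^{-1}\varphi^\dagger)\psi$, so Eqs.~(\ref{eq:left}) and (\ref{eq:bd}) yield
\begin{equation}\label{eq:tails}
|\psi|+|\psi_x|\le
\begin{cases}Ce^{5x/6},&-R\le x\le0,\\[1mm] C\sqrt\tau\,e^{-x},&0\le x\le R.\end{cases}
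\end{equation}

\paragraph{End faces.}
At $y=-\tau$, write $\varphi=e+\delta\varphi$ and $M=M_0+\delta M$. By Eq.~(\ref{eq:etab}), $|\delta\varphi|\le C\sum_m\gamma_m$, which is bounded by Eq.~(\ref{eq:face}). Also,
\[
\delta M=\int_{-R}^x\big(e^\dagger\delta\varphi+\delta\varphi^\dagger e+\delta\varphi^\dagger\delta\varphi\big)\,dx'-\int_{-\infty}^{-R}e^\dagger e\,dx' .
\]
As functions of $x'\le x$, the rows $e(x')D(x)^{-1}$ and $\delta\varphi(x')D(x)^{-1}$ have $L^2$ norms at most $C$ and $Ce^{-\tau/2}$, respectively. The last integral is $O(e^{-2R})$. Hence $|D^{-1}\delta M\,D^{-1}|\le Ce^{-\tau/2}$, and Eq.~(\ref{eq:M0}) gives $M\ge cD^2$ for large $\tau$. We now use the identity
\[
\psi-u=\delta\varphi\,M^{-1}-(uD)(D^{-1}\delta M\,D^{-1})(DM^{-1}).
\]
Both $|M^{-1}|$ and $|DM^{-1}|$ are at most $C/\max(1,e^x)$. Together with Eqs.~(\ref{eq:M0}) and (\ref{eq:face}), this gives
\begin{equation}\label{eq:in}
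|\psi(x,-\tau)-u(x)|\le Ce^{-\tau/2}e^{-5|x|/12}\qquad(|x|\le R).
\end{equation}
The same argument, applied to $\varphi U^\dagger$ at $y=\tau$, gives the same bound for $|\psi(x,\tau)-u(x)U|$.

\paragraph{Lateral edges.}
Take the trial field $\Xi=\chi\psi$, where $\chi(x)$ is a smooth cutoff that equals $1$ for $|x|\le R-1$ and $0$ for $|x|\ge R$. By Eq.~(\ref{eq:id}), its residual is
\[
i\chi\psi J_0M^{-1}+2\chi'\psi_x+\chi''\psi .
\]
The second identity in Eq.~(\ref{eq:id}) gives $\int_{-R}^R|\psi|^2dx\le N$, and Eq.~(\ref{eq:left}) gives $|J_0|\le Ce^{-5R/3}$. With Eq.~(\ref{eq:tails}) and $R=2\tau/3$, the norm of the residual is at most $Ce^{-5\tau/9}$. Its integral over the length $2\tau$ is thus at most $Ce^{-\tau/2}$. By Eq.~(\ref{eq:in}) and $|u|\le Ce^{-|x|}$, the field $\Xi$ lies within $Ce^{-\tau/2}$ of $u$ at the input and of $uU$ at the output. Equation~(\ref{eq:duh}) now gives $\varepsilon\le Ce^{-\tau/2}=Ce^{-L/4}$, which completes the proof of Eq.~(\ref{eq:main1}).

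\section{Radiation limit for mode conversion}

We return to a general waveguide $V_0$ and ask how small the error can be. The obstacle lies in the evanescent tail of the output mode. This tail extends beyond the device, so it must be built up by a field that enters the cladding over a finite length, and such a field cannot be entirely evanescent. A related obstruction is known in boundary control on a half-line \cite{Rosier00}. Here we determine its size.

Let a device occupy $0\le y\le L$, with $L\ge1$. Suppose that an input mode $u_n$, with $n\ne1$, produces the output $\sum_ma_mu_m+r$, where $r$ is the radiated field and $|a_1|\ge d>0$. \emph{Whatever the profile of the device, and for every $0<\vartheta\le\pi/4$,}
\begin{equation}\label{eq:main2}
\|r\|\ge\left[\frac{c\,d\,\vartheta\,|u_1(R)|}{L}\,\exp\Big(-\frac L2\tan\vartheta\Big)\right]^{\pi/2\vartheta},
\end{equation}
\emph{where $c$ depends only on $V_0$.} The proof represents the radiation spectrum by an entire function and continues that function to $E_1=-1$.

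\paragraph{Radiation spectrum.}
Let $s(E,x)$ solve $H_0s=Es$ for $x\ge R$, with $s=0$ and $s_x=1$ at $x=R$. It is entire in $E$, and $|s|+|s_x|\le Ce^{\sqrt{|E|}}$ for $R\le x\le R+1$. The transform $\mathcal Tf(E)=\int_R^\infty sf\,dx$ diagonalizes $H_0$ on the half-line with a Dirichlet condition at $R$. Its spectral density for $E>0$ is $\sqrt E/\pi|\mathcal J(E)|^2$, where the Jost function obeys $|\mathcal J|\le\exp\int_R^\infty(x-R)|V_0|\,dx$ \cite{Chadan89}. Parseval's relation therefore gives
\begin{equation}\label{eq:pars}
\int_0^\infty|\mathcal Tf|^2\sqrt E\,dE\le C\|f\|^2 .
\end{equation}

Now let $\chi$ be a smooth step that rises from $0$ to $1$ within $(R,R+1)$, and define
\[
\mathcal B[f](E)=\int f\,(2\chi's_x+\chi''s)\,dx .
\]
This is entire in $E$ and is bounded by $C\|f\|e^{\sqrt{|E|}}$. Since $V=V_0$ wherever $\chi\ne0$, integration by parts gives, for $E>0$,
\begin{equation}\label{eq:T}
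i\partial_y\mathcal T(\chi\psi)=E\,\mathcal T(\chi\psi)-\mathcal B[\psi],\qquad
\mathcal T(\chi u_m)=\frac{\mathcal B[u_m]}{E-E_m}.
\end{equation}
The Wronskian of $u_m$ and $s(E_m,x)$ is constant, so that
\[
\mathcal B[u_m](E_m)=\int\chi'\,(u_ms_x-u_m's)\,dx=u_m(R).
\]
Integrating the first of Eqs.~(\ref{eq:T}) over the device, we obtain
\begin{equation}\label{eq:rad}
\mathcal T(\chi r)=\frac{e^{-iEL}\,\mathcal B[u_n]}{E-E_n}-\sum_m\frac{a_m\mathcal B[u_m]}{E-E_m}
+i\int_0^Le^{-iE(L-y)}\,\mathcal B[\psi(\cdot,y)]\,dy .
\end{equation}
Let $G(E)$ be the right-hand side multiplied by $e^{iEL/2}\prod_m(E-E_m)$. It is an entire function. Because $\|\psi\|=1$ at every $y$, regardless of the profile,
\begin{equation}\label{eq:G}
|G(E)|\le CL\exp\Big(\tfrac L2|\mathrm{Im}\,E|+2\sqrt{|E|}\Big),\qquad |G(-1)|\ge c\,d\,|u_1(R)| .
\end{equation}

\paragraph{Continuation to the guided mode.}
Put $b=1/\cos^2\vartheta\le2$ and $E=-b\sin^2\zeta$, with $\zeta=\xi+it$ in the strip $0\le\xi\le\pi/2$. The edge $\xi=0$ maps onto $E\ge0$, and the point $\zeta_0=\pi/2-\vartheta$ maps to $E=-1$. Define
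\[
F(\zeta)=\zeta\,G(E)\exp\big[-\tfrac14Lb\sin2\zeta-6\cos(\zeta-\tfrac\pi4)\big].
\]
In the strip we have
\[
|\mathrm{Im}\,E|\le\tfrac b2\,\mathrm{Re}\sin2\zeta,\qquad\sqrt{|E|}\le\sqrt2\cosh t,\qquad
\mathrm{Re}\cos(\zeta-\tfrac\pi4)\ge\frac{\cosh t}{\sqrt2}.
\]
Equation~(\ref{eq:G}) therefore gives $|F|\le CLe^{-\cosh t}$, together with
\[
|F(\zeta_0)|\ge\Phi\equiv c\,d\,|u_1(R)|\,e^{-(L/2)\tan\vartheta}.
\]
On the edge $\xi=0$ we have $E=b\sinh^2t$, so that $\sqrt E\,|dE|\ge2t^2\,|dt|$. Equation~(\ref{eq:pars}) and the Schwarz inequality then give $\int|F(it)|\,dt\le C\|r\|$.

We apply Cauchy's formula in the strip to $F(\zeta)e^{-\mu(\zeta-\zeta_0)}$, with $\mu$ real. The two edges lie at distances $\zeta_0\ge\pi/4$ and $\vartheta$ from $\zeta_0$, whence
\[
\Phi\le C_1e^{-\mu\vartheta}\big(\|r\|\,e^{\mu\pi/2}+L/\vartheta\big)
\]
for a constant $C_1$. Choosing $e^{-\mu\vartheta}=\Phi\vartheta/2C_1L$ leaves $\|r\|\ge(L/\vartheta)\,e^{-\mu\pi/2}\ge e^{-\mu\pi/2}$. This is Eq.~(\ref{eq:main2}).

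Two choices of $\vartheta$ are of interest. A device may always be regarded as having a larger half-width, so we may assume that $|u_1(R)|\ge ce^{-R}$, as holds for all large $R$. For fixed $R$ and $d$, and large $L$, the choice $\vartheta=L^{-1/3}$ gives
\begin{equation}\label{eq:floor}
\|r\|\ge\exp\Big(-\frac\pi4L-CL^{1/3}\log L\Big).
\end{equation}
For arbitrary $R$, the choice $\vartheta=\pi/4$ gives
\begin{equation}\label{eq:foot}
\|r\|\ge c\,d^2L^{-2}\,e^{-L-2R}.
\end{equation}

\section{Mode rotator at the radiation limit}

The constant $\pi/4$ in Eq.~(\ref{eq:floor}) cannot be improved. \emph{For every waveguide $V_0$, every fixed $R>0$, every unitary $U$, and all large $L$, there is a device with}
\begin{equation}\label{eq:main3}
\varepsilon\le\exp\Big(-\frac\pi4L+CL^{2/3}\Big),
\end{equation}
\emph{where $C$ depends only on $V_0$ and $R$.} No bound on the contrast is claimed here. The construction has three parts: 1) a means of effecting any unitary operation within the core $\Omega=(-R,R)$; 2) an envelope whose spectrum is as small as possible on the radiation modes; and 3) a device that produces the corresponding field in the cladding.

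\paragraph{Operations within the core.}
Call a unitary operator \emph{instantaneous} if it is a strong limit of propagators of devices of half-width $R$ whose lengths tend to zero. Products and strong limits of such operators are again instantaneous. We show that every unitary operator $\mathcal W$ on $L^2(\Omega)$, extended by the identity outside $\Omega$, is instantaneous.

A short, strong perturbation imposes any bounded phase mask on $\Omega$. Narrow, high barriers converge to point interactions, and thence to Dirichlet walls, in the strong resolvent sense \cite{Albeverio88}, so that the propagators converge strongly. We may therefore use both phase masks and walls.

Divide $\Omega$ into $n$ cells of width $\delta=2R/n$. Wall off $\Omega$ from the cladding, set $V=0$ inside it, and partition it into boxes of one or two cells. Over the length $2\delta^2/\pi$, the $j$th mode of a one-cell box acquires the factor $e^{-2\pi ij^2}=1$. The $j$th mode of a two-cell box acquires $e^{-i\pi j^2/2}$, which is $-i$ for odd $j$ and $1$ for even $j$. A two-cell box thus acts as $e^{-i\pi/4}(I-iP)/\sqrt2$, where $P$ is the reflection about its center. This is the balanced multimode-interference coupler \cite{Soldano95}.

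Identify $L^2(\Omega)$ with $\mathbb C^n\otimes L^2(0,\delta)$, reflecting alternate cells. The boxes then act as balanced couplers between neighboring cell indices. A mesh of such couplers and phase shifts, of depth $O(n)$, realizes $A\otimes I$ for any unitary $n\times n$ matrix $A$ \cite{Reck94}. Its length is $O(n\delta^2)=O(\delta)$, so the propagator of the cladding tends strongly to the identity as $n\to\infty$.

Finally, let $\Pi$ project onto the functions that are constant on each cell, and take $A$ to be the unitary polar factor of the contraction $\Pi\mathcal W\Pi$ on the range of $\Pi$. Since $\Pi\to I$ strongly,
\[
\|(A-\Pi\mathcal W\Pi)\Pi f\|^2\le\|\Pi f\|^2-\|\Pi\mathcal W\Pi f\|^2\to0 .
\]
Hence $A\otimes I\to\mathcal W$ strongly, as required.

\paragraph{Optimal envelope.}
Let $T=L-KL^{2/3}$, where $K$ is a large constant, and consider the logarithmic chirp
\begin{equation}\label{eq:chirp}
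q(y)=e^{-iy}\Big(\frac{y}{T-y}\Big)^{iT/4},\qquad0<y<T,
\end{equation}
with $q=0$ elsewhere. Chirps of this form are familiar from the spectral theory of the finite Hilbert transform \cite{Koppelman59}. Write $\hat q(\omega)=\int e^{i\omega y}q\,dy$. For $\omega\ge1$, move the path of integration to the circular arc in the upper half-plane on which $\arg[y/(T-y)]=\pi-1/T$. This arc has length $O(T^2)$, and $|e^{i(\omega-1)y}|\le1$ on it. Consequently,
\begin{equation}\label{eq:qhat}
|\hat q(\omega)|\le CT^2e^{-\pi T/4}\qquad(\omega\ge1).
\end{equation}

With $t=y-T/2$, the phase of $q$ has derivative $4t^2/(T^2-4t^2)$, which is monotone on each side of $t=0$. By van der Corput's first-derivative test \cite{Stein93}, the integral of $q$ from $y$ to the nearer end of the interval is at most $CT^2/t^2$ in modulus. For $t=T^{2/3}\sigma$, the phase tends locally uniformly to $4\sigma^3/3$, apart from a constant. Hence $Z=\int q\,dy$ satisfies
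\[
T^{-2/3}|Z|\to\Big|\int_{-\infty}^\infty e^{4i\sigma^3/3}\,d\sigma\Big|=2\pi\,4^{-1/3}\mathrm{Ai}(0)>0 .
\]
Let $Q(y)=Z^{-1}\int_0^yq\,dy'$, and let $Q_0$ be the unit step at $T/2$. The preceding estimates give $|Q-Q_0|\le C\min(1,T^{4/3}/t^2)$, so that $\int|Q-Q_0|\,dy\le CT^{2/3}$.

Let $\rho$ be a fixed smooth nonnegative bump, rescaled to have unit area and support $[0,KL^{2/3}]$. Set $\theta=\rho*Q$ and $h=\theta'=Z^{-1}\rho*q$, where $*$ denotes convolution. Then $h$ is smooth and supported in $[0,L]$, and $\theta(L)=1$. The function $\rho*Q_0$ takes its values in $[0,1]$. Comparing $\theta$ with it, and using Eq.~(\ref{eq:qhat}), we find
\begin{equation}\label{eq:h}
\mathrm{dist}\big(\theta(y),[0,1]\big)\le\frac CK,\qquad
\int|h'|\,dy\le CL^{-2/3},\qquad
\sup_{\omega\ge1}|\hat h(\omega)|\le\epsilon_L\equiv CL^2e^{-\pi T/4}.
\end{equation}

\paragraph{Production of the field.}
The modes are linearly independent on every interval, since their eigenvalues are distinct. We may therefore choose functions $p_m$ in the domain of $H_0$, supported in $\Omega$, with $\int u_np_m\,dx=\delta_{nm}$. Let $W_m$ be the $m$th row of $\Lambda(-L)U-I$, and define the row of fields
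\begin{equation}\label{eq:Psi}
\Psi(y)=e^{-iH_0y}\Big[u+\sum_m\int_0^yh(y')\,e^{i(H_0-E_m)y'}p_m\,dy'\;W_m\Big].
\end{equation}
It satisfies $i\Psi_y=H_0\Psi$ outside $\Omega$. Its guided part is
\[
u\Lambda(y)\big[(1-\theta)I+\theta\,\Lambda(-L)U\big],
\]
which passes from $u$ to $uU$. On the radiation modes $H_0-E_m\ge1$. By Eq.~(\ref{eq:h}), the radiated part of $\Psi$ thus has norm at most $C\epsilon_L$ at $y=L$. After an integration by parts, it has norm at most $CL^{-2/3}$ at every $y$.

The fields $\Psi$ are not orthonormal, but this can be repaired inside the core. Let $\chi$ be a smooth function, with $0\le\chi\le1$, that equals $0$ for $|x|\le R/2$ and $1$ for $|x|\ge3R/4$. By linear independence, $\|\chi uv\|\le(1-c)|v|$. For large $K$ and $L$, Eq.~(\ref{eq:h}) then shows that
\[
B(y)=\Big(I-\int\chi^2\Psi^\dagger\Psi\,dx\Big)^{1/2}
\]
is uniformly positive definite. Let $g$ be a row of $N$ smooth orthonormal functions supported in $|x|<R/2$, and put $\Xi=\chi\Psi+gB$. The components of $\Xi$ are orthonormal at every $y$, and $\Xi=\Psi$ outside $\Omega$. Both $\Xi_y$ and $H_0\Xi$ are continuous in $y$, in the $L^2$ norm.

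We now use an elementary fact. Suppose that two orthonormal rows $\Xi_1$ and $\Xi_2$ differ by a small amount $\nu$ outside $\Omega$, and that the Gram matrix $\Gamma_2$ of $\Xi_2$ on $\Omega$ is at least $cI$. The corresponding matrix $\Gamma_1$ then differs from $\Gamma_2$ by $O(\nu)$. The rows $\Xi_1\Gamma_1^{-1/2}$ and $\Xi_2\Gamma_2^{-1/2}$ are orthonormal on $\Omega$, so a unitary operator on $L^2(\Omega)$ carries the first into the second. This operator carries $\Xi_1$ to within $C\nu$ of $\Xi_2$.

Divide the length $L$ into steps $\Delta$. Outside $\Omega$, the rows $e^{-iH_0\Delta}\Xi(y)$ and $\Xi(y+\Delta)$ differ by $o(\Delta)$, uniformly in $y$. Alternating uniform waveguide with instantaneous operations therefore carries $\Xi(0)$ to $\Xi(L)$, with an error that vanishes as $\Delta\to0$. One further operation at the input carries $u$ to $\Xi(0)$, since the two agree outside $\Omega$. Another at the output carries $\Xi(L)$ to within $C\epsilon_L$ of $uU$.

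Finally, replace each of these finitely many operations by a sufficiently short device, and shorten the uniform sections to keep the total length equal to $L$. By strong convergence, the added error can be made smaller than $\epsilon_L$. The result is a device with $\varepsilon\le C\epsilon_L$, which proves Eq.~(\ref{eq:main3}).

\section{Controlled-NOT (CNOT) gate}

We now take $N=2$ and let the polarization be the control qubit, with $|0\rangle\equiv|\mathrm{TE}\rangle$ and $|1\rangle\equiv|\mathrm{TM}\rangle$, as in \cite{Saleh10}. The TE profile is left uniform. The length $\ell$ is chosen to be a whole number of TE beat lengths, so that the two TE modes acquire a common phase. The TM profile is that of a mode rotator with $U=e^{i\phi}\sigma_x$. The phase $\phi$ is free, and we choose it so that the total TM phase, carrier included, matches the TE phase. Up to an overall phase and the error $\varepsilon$ of the rotator, the section then effects
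\begin{equation}\label{eq:cnot}
\begin{aligned}
&|\mathrm{TE}\rangle\otimes\big[v_1|o\rangle+v_2|e\rangle\big]+|\mathrm{TM}\rangle\otimes\big[v_3|o\rangle+v_4|e\rangle\big]\\
&\qquad\longrightarrow\ |\mathrm{TE}\rangle\otimes\big[v_1|o\rangle+v_2|e\rangle\big]+|\mathrm{TM}\rangle\otimes\big[v_3|e\rangle+v_4|o\rangle\big],
\end{aligned}
\end{equation}
where $|e\rangle$ and $|o\rangle$ are the even and odd modes. No mode analyzers, bends, or additional paths are needed.

For the TM waveguide $V_0=-6\,\mathrm{sech}^2x$, the seeds of Eq.~(\ref{eq:seed}) are
\begin{equation}
\begin{aligned}
\varphi_1&=\sqrt6\,e^{x+i(y+\tau)}(1-\eta_1)+\sqrt{12}\,e^{i\phi}e^{2x+4i(y-\tau)}\eta_2,\\
\varphi_2&=\sqrt{12}\,e^{2x+4i(y+\tau)}(1-\eta_2)+\sqrt6\,e^{i\phi}e^{x+i(y-\tau)}\eta_1,
\end{aligned}
\end{equation}
and the profile is $V=-2\partial_x^2\log(M_{11}M_{22}-|M_{12}|^2)$. By Eqs.~(\ref{eq:L}) and (\ref{eq:main1}), \emph{this CNOT gate has bounded contrast, and its error probability satisfies}
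\begin{equation}\label{eq:P1}
P\le C\exp\big(-\tfrac12\Delta\beta\,\ell\big).
\end{equation}

Conversely, any CNOT gate with error probability below $\frac34$ converts the even TM mode to the odd one with an amplitude of at least $d=\frac12$. Both its error $\varepsilon$ and $\sqrt P$ are then at least $\|r\|$. Equation~(\ref{eq:foot}) shows that $L+2R\ge[1-o(1)]\log(1/\varepsilon)$ as $\varepsilon\to0$. The explicit gate has $L+2R=5L/3\le\frac{20}3\log(1/\varepsilon)+C$. The sum of its normalized length and width is thus asymptotically within a factor $20/3$ of the least possible value.

At fixed width, Eqs.~(\ref{eq:floor}) and (\ref{eq:main3}) determine the optimum for any two-mode waveguide. \emph{As $\ell\to\infty$ through multiples of the TE beat length, the infimum of the error probability over all index profiles is}
\begin{equation}\label{eq:P2}
P_{\min}=\exp\Big\{-\frac\pi2\,\Delta\beta\,\ell+O\big[(\Delta\beta\,\ell)^{2/3}\big]\Big\}.
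\end{equation}
The exponent depends on the waveguide only through the distance of the odd TM mode from cutoff.

As an example of the scales involved, take a wavelength of $0.812\:\mu$m, $n_e\approx2.18$, and $w=3\:\mu$m. The uniform waveguide has a peak index increment of $2.6\times10^{-3}$, and $\Delta\beta\approx3.3\:\mathrm{mm}^{-1}$. The bound in Eq.~(\ref{eq:P1}) falls by a factor of ten for every $1.4$ mm of added length, and the patterned region widens by $6.6\:\mu$m per millimeter. The limit in Eq.~(\ref{eq:P2}) falls by a factor of ten every $0.45$ mm. For comparison, each $S$-bend in \cite{Saleh10} is $10$ mm long. These figures are asymptotic slopes; we have not evaluated the constants $C$ and $L_0$.

Since $U$ and $N$ are arbitrary in Sec.~5, and the TE profile can be patterned in the same way, one section effects any operation $U_{\rm TE}\oplus U_{\rm TM}$. With $N=4$ this includes the Toffoli gate on the polarization and two modal qubits.

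A general two-qubit gate requires polarization conversion as well. Give both polarizations the profile $-6\,\mathrm{sech}^2x$, with the same $w$, and use a laterally uniform electro-optic TE$\rightleftharpoons$TM converter \cite{Alferness80}. We describe it, as is usual, by its phase-matched Fourier component, of strength $\kappa$. This coupling commutes with $H_0$, so it neither radiates nor changes the mode number. Choose the electrode period so that the two modes have opposite detunings $\pm\Delta_0$, and let $\kappa\ge|\Delta_0|$. Over a length $\ell_c$, both modes then convert the fraction
\[
\frac{\kappa^2}{\kappa^2+\Delta_0^2}\,\sin^2\Big(\ell_c\sqrt{\kappa^2+\Delta_0^2}\Big),
\]
which can be set to $\frac12$.

By the cosine--sine decomposition \cite{Paige94}, every $4\times4$ unitary matrix is a product of two polarization-conserving operations and, between them, a polarization rotation for each mode. Up to phases, such a rotation consists of two balanced conversions separated by a phase shift. All of these phases can be absorbed into polarization-conserving sections. \emph{Three patterned sections and two fixed converters therefore effect any two-qubit gate with $\varepsilon\le Ce^{-L/4}$}, where $L$ is the smaller of the TE and TM normalized lengths of a section.

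\section{Conclusion}

We have presented a deterministic, single-photon CNOT gate that consists of one patterned section of a two-mode Ti:LiNbO$_3$ waveguide. Its profile is explicit, its contrast is bounded, and its total error falls exponentially with its length. The construction extends to all polarization-controlled modal operations and, with two polarization converters, to all two-qubit gates. We have also shown that every mode converter of finite size radiates, and that the least error probability of a CNOT gate of fixed width has the exponent $(\pi/2)\Delta\beta\,\ell$.

These results hold for the scalar paraxial equation at one wavelength, with freely prescribed TE and TM profiles. Material loss, vector corrections, and the differential group delay of the two polarizations are not included. The profiles of Sec.~7 show that the radiation limit is exact in this model, but their contrast and fine structure would take a physical device outside the paraxial regime. It remains open whether the same exponent can be reached at fixed width with bounded contrast.

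\end{document}
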